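\documentclass[a4paper,10pt,oneside]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pres}[2]{\langle {#1}\ |\ {#2} \rangle}
\newcommand{\gp}[1]{\langle {#1} \rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{lemma*}{Main Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\title{Virtually special cyclically presented groups with positive length three relators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclically presented group with $2m$ generators $x_i$ and relators $x_ix_{i+1}x_{i+m-1}$ is known to be hyperbolic for only five values of $m$. We show that it is virtually compact special for every $m$. It is therefore linear over $\Z$, and it is large when $m\geq 3$. We go on to decide virtual compact specialness for all but $17$ of the groups $G_n(x_0x_kx_l)$ with $\gcd(n,k,l)=1$: four of them lack this property and the others have it.
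\end{abstract}

\noindent {\bf MSC:} 20F05; 20F65; 20F67.

\noindent {\bf Keywords:} cyclically presented group; special cube complex; wall; large group.

\section{Introduction}

We prove that every one of the groups
\[\Gamma_{2m}=\pres{x_0,\ldots,x_{2m-1}}{x_ix_{i+1}x_{i+m-1}\ (0\leq i<2m)}\]
(subscripts mod $2m$) is \emph{virtually compact special}, meaning that some finite index subgroup is the fundamental group of a compact special cube complex \cite{HW}. These groups belong to the family of cyclically presented groups
\[G_n(x_0x_kx_l)=\pres{x_0,\ldots,x_{n-1}}{x_ix_{i+k}x_{i+l}\ (0\leq i<n)}\]
studied in \cite{BW,CEW,CW,EW,MW}. Chinyere, Edjvet and Williams \cite[Theorem A]{CEW} showed that $\Gamma_{2m}$ is hyperbolic precisely when $m\in\{1,2,3,6,9\}$, in which case it is a free product of cyclic groups. For the other values of $m$ they showed that it contains $\Z^2$, mainly by a curvature distribution argument. The group $\Gamma_{2m}$ is known to be large (that is, to have a finite index subgroup mapping onto the free group $F_2$) when $3\mid m$ \cite{EW}, and when $m\equiv 4\bmod 8$ or $m\equiv 10\bmod 20$ \cite[Section 3]{MW}. Mohamed and Williams \cite[Question 3.9]{MW} asked whether, for $m\geq 4$ prime to $3$, it is always SQ-universal, or at least contains $F_2$.

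Our first result is the following.

\begin{maintheorem}\label{thm:A}
For every $m\geq 1$ the group $\Gamma_{2m}$ is virtually compact special. If $m\notin\{1,2,3,6,9\}$ then it acts properly and cocompactly on a CAT(0) square complex that contains a flat plane.
\end{maintheorem}

The flat plane gives a short new proof of the non-hyperbolicity established in \cite{CEW}. The square complex is obtained by expanding each vertex of a triangle complex into a polygon.

We then turn to the whole family. As $G_n(x_0x_kx_l)$ is a free product of $\gcd(n,k,l)$ copies of a member of the family for which this divisor is $1$ \cite{EW}, we assume that $\gcd(n,k,l)=1$. We use three of the conditions of \cite{EW}:
\begin{itemize}
\item[(B)] $n$ divides one of $k+l$, $2l-k$, $2k-l$;
\item[(C)] $n$ divides one of $3k$, $3l$, $3(l-k)$;
\item[(D)] $n$ divides one of $2(k+l)$, $2(2l-k)$, $2(2k-l)$.
\end{itemize}
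The following facts are collected in \cite[Corollary B]{CEW}. If (B) or (C) holds, the group is finite or is a free product of $F_2$ and a finite cyclic group. If (D) alone holds, it is isomorphic to $\Gamma_n$. If none holds then, by \cite[Theorem A]{CW}, it is hyperbolic except when
\begin{equation}\label{eq:nonhyp}
n\in\{7,8\};\qquad n=21\text{ and }(l\equiv 5k\text{ or }k\equiv 5l);\qquad n=24\text{ and }(l\equiv 5k,\ k\equiv -4l\text{ or }l\equiv -4k).
\end{equation}
Put
\[\mathcal N=\{7,8,21,24\},\qquad \mathcal U=\{10,11,13,14,16,17,19,27,30,33,36,39,42,45,48,51,57\}.\]

\begin{maintheorem}\label{thm:B}
Let $n>0$, $0\leq k,l<n$ and $\gcd(n,k,l)=1$, and let $G=G_n(x_0x_kx_l)$.
\begin{itemize}
\item[(a)] The group $G$ is virtually compact special, unless $n\in\mathcal N\cup\mathcal U$ and $G\cong G_n(x_0x_1x_5)$.
\item[(b)] If $n\in\mathcal N$ then no finite index subgroup of $G_n(x_0x_1x_5)$ acts properly and cocompactly on a CAT(0) cube complex. In particular, this group is not virtually compact special.
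\end{itemize}
\end{maintheorem}

The groups in (b) are those of \eqref{eq:nonhyp}. So a non-hyperbolic group $G$ is virtually compact special if and only if it is one of the groups $\Gamma_{2m}$. The classification is not complete: we have not decided the $17$ hyperbolic groups $G_n(x_0x_1x_5)$ with $n\in\mathcal U$. The cases $n=7,21$ of (b) follow from known results on property (T).

\begin{maincorollary}\label{cor:C}
Let $G$ be $\Gamma_{2m}$, or any group that Theorem \ref{thm:B}(a) shows to be virtually compact special. Then $G$ is linear over $\Z$, hence residually finite, and $G$ is finite or large. In particular $\Gamma_{2m}$ is large, and so SQ-universal, for every $m\geq 3$.
\end{maincorollary}

This answers both parts of the question of Mohamed and Williams.

We rely on the specialness theorems of Agol \cite{Agol}, Groves and Manning \cite{GM} and Oreg\'on-Reyes \cite{OR}. The method of gluing separated cut sets of links into walls is taken from Ashcroft \cite{Ash}, and the walls of Section \ref{sec:thin} adapt those of Wise \cite{Wise}. The obstruction for $n=8,24$ is modelled on the one found for graph manifolds by Hagen and Przytycki \cite{HP}. Triangle complexes of the kind we use, and their flats, are studied in \cite{BP,BOP}.

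\section{The proofs of the main results}

For $a,b,c\in\Z_N$ whose differences generate $\Z_N$, let
\[K_N(a,b,c)=\pres{x,u}{u^N,\ xu^axu^bxu^c}.\]
Up to an isomorphism preserving $\gp{u}$, this group is unchanged if we add a constant to $a,b,c$, multiply them by a unit, or permute them. (To reverse their order, invert the relator and both generators.)

Fix $G=G_n(x_0x_kx_l)$ with $\gcd(n,k,l)=1$, and set
\[d=\gcd(n,l-2k,k+l),\qquad N=n/d,\qquad K=K_N\bigl(0,(l-2k)/d,-(k+l)/d\bigr).\]
Since $d\mid 3k$ and $\gcd(d,k)=1$, we have $d\in\{1,3\}$.

\begin{lemma}\label{lem:reduce}
The element $u$ has order $N$ in $K$, and $G\cong G_0*F_{d-1}$, where $G_0$ is a normal subgroup of index $n$ in $K$ with $G_0\cap\gp{u}=1$. If $K$ is virtually compact special then so is $G$.
\end{lemma}

\begin{proof}
The shift extension of $G$ is $E=\pres{y,t}{t^n,\ yt^kyt^{l-k}yt^{-l}}$, where $x_i=t^iyt^{-i}$. With $x=yt^k$ the second relator becomes $x^2t^{l-2k}xt^{-k-l}$. The map $K\to E$ with $u\mapsto t^d$ shows that $u$ has order $N$, and $E=K*_{u=t^d}\gp{t}$.

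Now $G$ is the kernel of the map $E\to\Z_n$ given by $t\mapsto 1$, $x\mapsto k$. This map is bijective on $\gp{t}$ and surjective on $K$. So $G$ acts on the Bass--Serre tree with trivial edge stabilisers, and the quotient has two vertices and $d$ edges. The vertex groups are $1$ and $G_0=G\cap K$, which gives the decomposition. For the last statement, a suitable finite cover is a wedge of compact special cube complexes and circles, and such a wedge is special.
\end{proof}

Write $K=K_N(a,b,c)$. Let $X$ be the complex with vertex set $K/\gp{u}$ that has, for each $g\in K$, a directed edge from $g\gp{u}$ to $gx\gp{u}$ and a triangle spelling the relator $xu^axu^bxu^c$ from $g$. It arises from the Cayley complex by collapsing each $u$-cycle together with the discs it bounds, so it is simply connected. The group $K$ acts freely on edges and triangles, and $G_0$ acts freely and cocompactly on $X$.

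The link $L$ of the vertex $\gp{u}$ has vertices $i^+$ and $i^-$ for $i\in\Z_N$. These are the start of the edge $u^i$ and the end of the edge $u^ix^{-1}$. For each \emph{label} $s\in\{a,b,c\}$ it has edges from $i^-$ to $(i+s)^+$. A path in $L$ of even length is closed exactly when the alternating sum of its labels is zero. Thus $L$ is a quotient of the $1$-skeleton of the hexagonal tiling by a lattice. We call the images of the hexagons, which read $abcabc$, \emph{faces}.

In $\Z_n$ we have $d\cdot(a,b,c)=(k,l-k,-l)-(k,k,k)$. So (B), (C) and (D) say that, for some ordering of the labels, $a=b$, $2a=b+c$ and $2a=2b$ respectively. If none of them holds then $L$ has girth $6$, so $N\geq 7$ and $X$ is CAT(0) with equilateral triangles. In that case, cancelling equal terms in the alternating sum shows that every $6$-cycle is a face unless, for some ordering,
\begin{equation}\label{eq:short}
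3a=3b\qquad\text{or}\qquad 3a=2b+c.
\end{equation}

\begin{lemma}\label{lem:square}
Suppose that $b-a$ has order $r\geq 2$ in $\Z_N$ and that $q=N/r\geq 4$. Then $K$ acts properly and cocompactly on a CAT(0) square complex $Y$ that is homotopy equivalent to $X$.
\end{lemma}

\begin{proof}
Put $s=u^{b-a}$, $w=u^{c-a}$ and $S=\gp{s}$. After replacing $xu^a$ by $x$, the relator is $xxsxw$, and $w$ generates $\gp{u}/S\cong\Z_q$. Let $Y$ have vertex set $K/S$ and the following cells:
\begin{itemize}
\item for each $g\in K$, an $x$-edge from $gS$ to $gxS$;
\item for each coset $gS$, a $w$-edge from $gS$ to $gwS$;
\item for each coset $g\gp{u}$, a $q$-gon bounded by its cycle of $w$-edges;
\item for each $g\in K$, a square spelling $xxsxw$ from $g$.
\end{itemize}
The $q$-gons are disjoint discs, and collapsing them gives $X$. So $Y$ is homotopy equivalent to $X$.

The link of $S$ has vertices $w^{\pm}$ and $\sigma^\pm$ for $\sigma\in S$. The corners of squares give the edges
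\[\sigma^-\sigma^+,\qquad \sigma^-(\sigma s)^+,\qquad \sigma^-w^+,\qquad w^-\sigma^+\qquad(\sigma\in S),\]
and the corner of the $q$-gon gives $w^-w^+$. As $s\neq 1$, this is a simple bipartite graph. Divide each polygon into unit squares by joining its centre to the midpoints of its sides. All links now have girth at least $4$, so $Y$ is CAT(0).
\end{proof}

A \emph{triplane} is a union of three Euclidean half-planes glued along their boundary line.

\begin{lemma}\label{lem:flats}
If $r=2$ then $Y$ contains a flat plane. If also $q\geq 5$ then $Y$ contains no isometrically embedded triplane.
\end{lemma}

\begin{proof}
Here ``square'' refers to the cells before subdivision. Since $r=2$, the link of $S$ is $K_{3,3}$. Number the $x$-edges of a square $1,2,3$ in order, so that side $2$ is opposite the $w$-edge. Each $x$-edge lies in three squares, once with each number. Each $w$-edge lies in two squares, whose union we call a \emph{domino}, and in one $q$-gon.

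Take the unit grid in $\R^2$. Pair the square with lower left corner $(i,j)$ with its right neighbour if $i+j\equiv 0\bmod 4$, and with its upper neighbour if $i+j\equiv 2\bmod 4$. This is the herringbone tiling. Call the middle edges of its dominoes $w$-edges. Orient the squares alternately clockwise and anticlockwise, and number their sides as above. No two dominoes share a short side, and each vertex lies on exactly one $w$-edge. So every other edge receives different numbers from its two squares.

A map from one grid square to $Y$ therefore continues uniquely across each side, without folding. Around a vertex the four corners trace a non-backtracking path of length $4$ in $K_{3,3}$ from $w^+$ to $w^+$, or from $w^-$ to $w^-$. This path is a $4$-cycle. Hence the continuation is consistent and defines a local isometry $\R^2\to Y$, which is an isometric embedding \cite[II.4.14]{BH}.

Now let $q\geq 5$. A flat plane avoids the centres of the $q$-gons, so it is a grid of squares and is tiled by dominoes. No two of these dominoes share a short side, as an edge is side $2$ of only one square. No two form a $2\times 2$ block, as a $4$-cycle through $w^+$ and $w^-$ uses the corner of the $q$-gon.

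Suppose there is a triplane. Two of its half-planes form a flat. The singular line is a grid line of this flat, and contains no $w$-edge since each of its edges lies in three squares. So every domino in the row above the line stands on the line or lies along it, and by the two restrictions these alternate. The two squares above a lying domino are then covered by one lying domino or by two upright ones. Either way we obtain a $2\times 2$ block, a contradiction.
\end{proof}

Most of the work for Theorem \ref{thm:B} lies in the next two lemmas, which are proved in Sections \ref{sec:main} and \ref{sec:eight}.

\begin{lemma*}
Suppose that $K$ is hyperbolic, that $L$ has girth $6$, and that either
\begin{itemize}
\item[(i)] every $6$-cycle of $L$ is a face; or
\item[(ii)] $K=K_N(0,1,3)$ with $N=18$ or $N\geq 20$.
\end{itemize}
Then $K$ is virtually compact special.
\end{lemma*}

\begin{lemma}\label{lem:eight}
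The group $K_8(0,1,3)$ has a subgroup $J$, containing elements $z,h$ that generate $A\cong\Z^2$, such that
\begin{itemize}
\item[(i)] $z$ is central in $J$, and $2\tau(h)=3\tau(z)$ for every homomorphism $\tau:J\to\R$;
\item[(ii)] each of $z$ and $h$ commutes with an element of $K_8(0,1,3)$ that does not commensurate $A$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\Gamma_{2m}$ we have $d=\gcd(m,3)$ and $K=K_{2q}(0,(m-3)/d,q)$, where $q=m/d$. If $q\leq 3$ then $m\in\{1,2,3,6,9\}$ and $\Gamma_{2m}$ is virtually free. So let $q\geq 4$. Two of the labels differ by an element of order $2$, so Lemmas \ref{lem:square} and \ref{lem:flats} apply. By Lemma \ref{lem:reduce}, $\Gamma_{2m}$ is the fundamental group of the wedge of $G_0\backslash Y$ with $d-1$ circles. This proves the second statement.

If $q=4$ then $m=4$ or $12$, and $K=K_8(0,1,4)$ or $K_8(0,3,4)$. These groups are isomorphic and contain $\Gamma_8$ with finite index. In turn $\Gamma_8$ contains $F_4\times F_4$ with finite index \cite[Example 3]{BW}. So $K$ is virtually compact special.

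Let $q\geq 5$. A proper cocompact piecewise Euclidean CAT(0) $2$-complex with no triplane has isolated flats, by Wise's theorem \cite[Theorem 5.4]{Hr}. So $K$ is hyperbolic relative to virtually abelian subgroups \cite[Section 1.2]{HK}. Any such group that acts properly and cocompactly on a CAT(0) cube complex is virtually compact special \cite[Corollary 1.3]{OR}. Lemma \ref{lem:reduce} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(a)]
If (B) or (C) holds then $G$ is virtually free, and if (D) alone holds then Theorem \ref{thm:A} applies. So assume that $L$ has girth $6$. By Lemma \ref{lem:reduce} it suffices to consider $K$, which is hyperbolic whenever $G$ is.

Suppose first that $3a=2b+c$ for some ordering. Then $c-b=3(a-b)$ and $a-b$ is a unit, so $K\cong K_N(0,1,3)$. Also $(k,l-k,-l)$ is a permutation of $(p,4p,-5p)$ for some unit $p$ of $\Z_n$. Hence $G\cong G_n(x_0x_1x_5)$ by \cite[Lemma 2.1]{EW}, and $N=n/\gcd(n,3)$. Now $n\in\mathcal N\cup\mathcal U$ exactly when $7\leq N\leq 17$ or $N=19$. For all other $n$ the group $G$ is hyperbolic and Main Lemma (ii) applies.

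Every case in \eqref{eq:nonhyp} is of the type just considered. This is immediate for $n=21,24$. For $n=7,8$, any three labels with six distinct differences are equivalent to $0,1,3$. So in what remains $G$ is hyperbolic.

Suppose that $3a=3b$ for some ordering, so that $b-a$ has order $3$. If $N=9$ then $c-a$ is a unit and $b-a=\pm 3(c-a)$. This gives $3c=2a+b$ or $3c=2b+a$, which is the first case. So $N\geq 12$, and Lemma \ref{lem:square} applies with $r=3$. A hyperbolic group acting properly and cocompactly on a CAT(0) cube complex is virtually compact special \cite[Theorem 1.1]{Agol}.

Finally, if neither relation in \eqref{eq:short} holds then Main Lemma (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(b)]
Here $K\cong K_N(0,1,3)$ with $N=7$ or $8$. If $N=7$ then $L$ is the Heawood graph, so the infinite group $G_0\leq G$ has property (T) \cite{BS}. Every action of one of its finite index subgroups on a finite dimensional CAT(0) cube complex then has a fixed point \cite{NR}, and the result follows.

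Let $N=8$. Suppose that a finite index subgroup $G'$ of $G$ acts properly and cocompactly on a CAT(0) cube complex. We may take $G'$ normal in the group $E\geq K$ of Lemma \ref{lem:reduce}. As $G$ has cohomological dimension $2$, it contains no $\Z^3$. So the results of Wise and Woodhouse \cite[Theorem 3.6, Lemma 4.2, and Theorem 4.1 with its proof]{WW} apply to every subgroup $A'\cong\Z^2$ of $G'$, and give the following. The group $A'$ preserves a convex subcomplex $C_1\times C_2$. It has independent elements $a_1,a_2$ that preserve the factors, with $a_1$ fixing a point of $C_2$ and $a_2$ fixing a point of $C_1$. Any infinite cyclic intersection of $A'$ with another $\Z^2$ in $G'$ is commensurable with $\gp{a_1}$ or $\gp{a_2}$.

Take $J,z,h,A$ from Lemma \ref{lem:eight}, and put $J'=J\cap G'$. Choose $M\geq 1$ with $z^M,h^M\in J'$. The group $J'$ fixes the attracting point at infinity of $z^M$. The Busemann function of this point gives a homomorphism $\tau:J'\to\R$ with $\tau(z^M)\neq 0$.

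Let $g\in J$ and $A'=gAg^{-1}\cap G'$. By Lemma \ref{lem:eight}(ii), $A'$ meets two of its $E$-conjugates in cyclic groups commensurable with $\gp{z}$ and $\gp{ghg^{-1}}$. So we may take $a_1$ to be a power of $z$ and $a_2$ a power of $ghg^{-1}$. On $C_1\times C_2$ the Busemann function then depends only on the first coordinate, whence $\tau(gh^Mg^{-1})=0$.

Composing $\tau$ with the transfer gives a homomorphism $J\to\R$ whose value on $y\in J'$ is $\sum_{g\in J/J'}\tau(gyg^{-1})$. It vanishes on $h$ but not on $z$, contrary to Lemma \ref{lem:eight}(i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
A finite index subgroup of $G$ embeds in a right-angled Artin group, so $G$ is linear over $\Z$ \cite{HW}. Every subgroup of a right-angled Artin group is abelian or maps onto $F_2$ \cite[Corollary 1.6]{AM}. It remains to see that $G$ is not an infinite virtually abelian group. This is clear if $G$ is finite or has $F_2$ as a free factor. In all other cases $d=1$ and $G$ acts freely on the contractible complex $X$, with one orbit of vertices, $n$ of edges and $n$ of triangles. So $\chi(G)=1$, whereas an infinite virtually abelian group has Euler characteristic $0$. Finally, $\Gamma_{2m}$ is infinite for $m\geq 3$, by Theorem \ref{thm:A} and, when $3\mid m$, by Lemma \ref{lem:reduce}.
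\end{proof}

\section{The proof of Main Lemma}\label{sec:main}

Let $Z$ be a contractible $2$-complex whose $2$-cells are embedded polygons, possibly bigons, and in which every edge lies in a $2$-cell. Let $H$ be a hyperbolic group acting freely and cocompactly on $Z$. In the applications, $H=G_0$ and $Z$ is $X$ or a subdivision of $X$.

\subsection{Walls and a criterion for specialness}

A \emph{wall} is a tree $W$ in the $1$-skeleton of $Z$, together with a partition of the $2$-cells into two classes whose unions $W^+$ and $W^-$, the \emph{sides}, satisfy $W^+\cap W^-=W$. The following criterion spares us from proving that the walls give a proper action. Its use of locally finite cycles is in the spirit of \cite{BKS}.

\begin{lemma}\label{lem:criterion}
Let $\mathcal W$ be the union of finitely many $H$-orbits of walls, each quasi-isometrically embedded and cocompact under its stabiliser. Suppose that every $2$-cell $\sigma$ has an edge $e$, lying in some $W\in\mathcal W$, such that no other $2$-cell at $e$ is on the same side of $W$ as $\sigma$. Then $H$ is virtually compact special.
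\end{lemma}

\begin{proof}
Each vertex lies on boundedly many walls, so we can form Sageev's dual CAT(0) cube complex. A vertex of it is a consistent choice of a side of every wall, in which all but finitely many of the chosen sides contain a given $2$-cell. The wall stabilisers are quasiconvex, so $H$ acts cocompactly \cite{Sag,HrW}.

For a cocompact action of a hyperbolic group on a CAT(0) cube complex with quasiconvex hyperplane stabilisers, all cell stabilisers are quasiconvex \cite[Theorem A]{GM}. If they are also virtually compact special then so is the group \cite[Theorem D]{GM}. It therefore suffices to show that the stabiliser $V$ of any vertex $\omega$ is free.

Suppose not. The group $V$ is torsion-free and hyperbolic, so it has a finite classifying complex, with universal cover $B$. Its cohomological dimension over $\F_2$ is at most $2$, and is exactly $2$ by \cite{Dun}. Hence $H^2_c(B;\F_2)=H^2(V;\F_2V)\neq 0$ \cite[Chapter VIII]{Br}. The dual of this space is the locally finite homology $H_2^{\mathrm{lf}}(B;\F_2)$, which is therefore non-zero.

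Choose a $V$-equivariant map from $B$ into a $V$-cocompact subcomplex $Z_V$ of $Z$. There is also an equivariant map $Z_V\to B$, and the composite is properly homotopic to the identity of $B$. So $Z_V$ carries a non-zero locally finite $2$-cycle $\zeta$ over $\F_2$.

Choose a $2$-cell $\sigma$ of $\zeta$, and take $e$ and $W$ as in the statement. Write $\zeta=\zeta^++\zeta^-$ according to the sides of $W$. Then $\partial\zeta^+=\partial\zeta^-$ is supported in $W$ and contains $e$.

Neither of $\zeta^\pm$ lies in a bounded neighbourhood of $W$. Indeed, such a neighbourhood lies in a subcomplex that is cocompact under the stabiliser of $W$. As $W$ is contractible, this subcomplex has an equivariant, and hence proper, cellular retraction onto $W$. The retraction would kill $\zeta^\pm$ and fix its non-zero boundary, which is impossible.

So there are $g_i\in V$ such that $g_i\sigma$ lies on the side of $W$ not chosen by $\omega$, and the distance from $g_i\sigma$ to $W$ tends to infinity. Then $\omega=g_i^{-1}\omega$ chooses the side of $g_i^{-1}W$ that does not contain $\sigma$. There are infinitely many of these walls, a contradiction.
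\end{proof}

\subsection{Angles and cuts}

We measure angles in units of $\pi/3$. Assign real angles to the corners of $Z$, invariantly under $H$. The \emph{angle} of a path in a link is the sum of the angles of its edges. We require that
\begin{itemize}
\item[(L1)] the angles of each $j$-gon sum to $3(j-2)$;
\item[(L2)] every immersed closed path in a link has angle at least $6$;
\item[(L3)] every immersed path in a link has angle at least $-1$.
\end{itemize}
Here and below, paths in links have at least one edge.

A simple closed edge path in $Z$ bounds a reduced van Kampen diagram, which is a disc. The corners at an interior vertex of the diagram form an immersed closed path in a link. Those at a boundary vertex $v$ form an immersed path between the two boundary edges at $v$, of angle $\theta_v$ say. By (L1), (L2) and the combinatorial Gauss--Bonnet theorem \cite[Section 4]{McW},
\begin{equation}\label{eq:GB}
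\sum_v(3-\theta_v)\geq 6.
\end{equation}

A \emph{cut} at a vertex is a partition of the edges of its link into two non-empty classes with the following property. Call a link vertex a \emph{cut point} if it meets both classes. Then every immersed path between cut points has angle at least $3$. A cut point is an end of an edge $e$ of $Z$, and the cut partitions the $2$-cells at $e$ into two classes.

Consider an $H$-invariant family of cuts, finite at each vertex, with repetitions allowed. It is \emph{balanced} if, for every edge $e$, each partition of the $2$-cells at $e$ into two non-empty classes is induced by equally many cuts at the two ends of $e$.

\begin{lemma}\label{lem:glue}
Given a balanced family of cuts, there are finitely many $H$-orbits of walls, each cocompact under its stabiliser, such that the partitions they induce on the links of their vertices are exactly the cuts in the family.
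\end{lemma}

\begin{proof}
For each edge and each partition, match the cuts at the two ends bijectively. This can be done equivariantly, as $H$ acts freely. Let $T$ be the graph whose vertices are the cuts and whose edges are the matched pairs. It immerses in $Z$, and $H$ acts on it cocompactly.

Suppose that a non-trivial immersed path in $T$ has both ends over the same vertex of $Z$, and take a shortest one. It projects to a simple closed path with $\theta_v\geq 3$ at all vertices but one. By (L3) the left side of \eqref{eq:GB} is at most $4$, a contradiction. So each component of $T$ embeds as a tree $W$.

Because $W$ is a tree, its cuts can be given signs that agree along its edges. These signs divide $U\setminus W$ into two open sets, where $U$ is a small connected neighbourhood of $W$. Since $H_1(Z)=0$, the Mayer--Vietoris sequence shows that the components of $U\setminus W$ correspond bijectively to those of $Z\setminus W$. So the signs extend over $Z\setminus W$, and $W$ is a wall.
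\end{proof}

\subsection{Case (i): every $6$-cycle is a face}

Take $Z=X$ with all angles equal to $1$. Each face of $L$ has six \emph{spokes}, namely the third edges at its vertices. Call their far ends \emph{tips}. In the hexagonal tiling the tips lie off the face and are at distance at least $3$ from each other.

The same holds in $L$. Otherwise, going back along the spokes and the face would give a closed path of length at most $7$ that does not lift to a closed path in the tiling. As $L$ is bipartite its length is at most $6$. But every closed path of length at most $6$ reduces to a point or a face, and so it lifts.

Hence a face and its spokes form one class of a cut, whose cut points are the tips. Take these cuts for all faces at all vertices. Each directed edge of $L$ runs from a face to a tip for exactly one face. So at each end of an edge of $X$, each of the three triangles is separated from the other two by exactly one cut, and the family is balanced.

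The walls given by Lemma \ref{lem:glue} are locally convex in the CAT(0) complex $X$, and hence convex. Lemma \ref{lem:criterion} now applies and proves case (i).

\subsection{Case (ii): the groups $K_N(0,1,3)$}\label{sec:thin}

Putting $x=yu^{-1}$ turns the relator into $yu^{-1}y^2u^2$, so $K$ is a quotient of the one-relator group studied by Brady and Crisp \cite{BC}. The following subdivision comes from drawing the three midlines of this hexagon and then collapsing the $u$-edges.

Let $v_0,v_1,v_3$ be the corners of a triangle of $X$, indexed by their labels, and let $m_{01},m_{13},m_{30}$ be the midpoints of its sides. Add a centre $o$ and six edges from $o$ which lead, in cyclic order, to
\[m_{30},\quad v_0,\quad m_{01},\quad m_{13},\quad v_3,\quad v_3.\]
They divide the triangle into four triangles, a quadrilateral containing $v_1$, and a bigon. Opposite edges at $o$ form three \emph{diameters}. Let $Z$ be the resulting subdivision of $X$.

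Give angle $1$ to each corner at $o$ and angle $3/2$ to each corner at a midpoint. Give angles $1/2,1/2$ to the corners at $v_0$, angle $2$ to the corner at $v_1$, and angles $1/2,-1,1/2$ to the corners at $v_3$, where $-1$ belongs to the bigon. Then (L1) holds.

The link of a centre is a cycle of six edges of angle $1$, and each diameter defines a cut. The link of a midpoint consists of three arcs of angle $3$ with common ends, and the middle points of these arcs define a cut. Conditions (L2) and (L3) hold in both links.

The link of an original vertex is a subdivision $L'$ of $L$. The edges of $L$ with labels $0$ and $3$ become the paths
\[j^-,\ P_j,\ j^+\qquad\text{and}\qquad j^-,\ Q_{j+1},\ R_{j+2},\ (j+3)^+.\]
Call $\{P_j,Q_j,R_j\}$ \emph{level} $j$. The levels divide $L'$ into $N$ cyclically arranged \emph{slabs}. The slab between levels $j$ and $j+1$ consists of the edge $Q_jR_{j+1}$, of angle $-1$, and a tree. This tree has the edge $j^-(j+1)^+$, of angle $2$, and four edges of angle $1/2$, which join $j^-$ to $P_j,Q_{j+1}$ and join $(j+1)^+$ to $R_j,P_{j+1}$.

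\begin{claim}\label{claim:link}
Every immersed path in $L'$ has angle greater than $-1$, unless it is a single corner of a bigon. If $N=18$ or $N\geq 20$ then $L'$ satisfies (L2), and the nine slabs between levels $j$ and $j+9$ form one class of a cut.
\end{claim}

\begin{proof}
The edges of $L$ with label $3$ are disjoint. Each has total angle $0$, and its initial and final segments have angle at least $-1/2$. All other edges of $L'$ are positive. This gives the first statement.

Each level point has degree $2$ and lies in two slabs. So an immersed path between level points is a sequence of \emph{passages} through slabs, each of which is a \emph{crossing} or a \emph{return}. Up to reversal they are as follows.
\[\begin{array}{c|ccccc|cc}
 & \multicolumn{5}{c|}{\text{crossings}} & \multicolumn{2}{c}{\text{returns}}\\
\text{ends} & Q_jR_{j+1} & P_jQ_{j+1} & R_jP_{j+1} & P_jP_{j+1} & R_jQ_{j+1} & P_jR_j & P_{j+1}Q_{j+1}\\ \hline
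\text{angle} & -1 & 1 & 1 & 3 & 3 & 3 & 3
\end{array}\]
When a path traverses $P_j$, $Q_j$ or $R_j$ in the direction of increasing level, give that point potential $0$, $2/3$ or $-2/3$ respectively. In the other direction use the opposite signs. From the table, the angle of a crossing is at least $1/3$ plus the change in potential. The angle of a return is $7/3$ plus the change in potential. All the angles are odd. So the angle $\theta$ of a path with $s$ crossings and $r$ returns is an integer with
\[\theta\equiv s+r\bmod 2,\qquad \theta\geq\frac{s+7r-4}{3},\]
and $\theta\geq(s+7r)/3$ for an immersed closed path.

Slabs are forests, so an immersed closed path meets a level. If it winds around the cycle of slabs then $s\geq N\geq 18$, and $\theta\geq 6$. If not, then $s$ and $r$ are even and $r\geq 2$. So $\theta$ is even and at least $14/3$, and again $\theta\geq 6$.

It remains to show that $\theta\geq 3$ for a path with ends in levels $j$ and $j+9$. We may assume that it meets these levels only at its ends.

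If both ends are in the same level then $s$ is even and $r$ is odd. Either the path is a single return, or $\theta$ is odd and at least $5/3$. So $\theta\geq 3$.

If the ends are in different levels then $s\geq 9$, and we may assume that $r=0$. Then $s=9$ or $s=N-9$, so $s=9$ or $s\geq 11$. In the first case $\theta$ is odd and at least $5/3$. In the second, $\theta\geq 7/3$. So $\theta\geq 3$.
\end{proof}

At each original vertex take the $N$ cuts of Claim \ref{claim:link}, indexed by $j\in\Z_N$. Take each cut at a centre or a midpoint twice. Only edges incident to a centre occur as cut points. Each such edge lies in just two $2$-cells, and occurs in exactly two cuts at each end. So the family is balanced. Let $\mathcal W$ be the set of walls given by Lemma \ref{lem:glue}. Every $2$-cell has an edge incident to a centre, so the last hypothesis of Lemma \ref{lem:criterion} holds.

\begin{claim}\label{claim:qc}
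Every $W\in\mathcal W$ is quasi-isometrically embedded.
\end{claim}

\begin{proof}
For each centre $o$ on $W$, choose a wall $W_o$ through $o$ along a different diameter, in such a way that one of the two diameters joins $m_{30}$ to $m_{13}$. We show that $W\cap W_o=\{o\}$.

If not, there are paths in $W$ and in $W_o$ from $o$ to some vertex $o'$ that meet only at their ends. By \eqref{eq:GB} we have $\theta_o+\theta_{o'}\leq 0$. Since $\theta_o\geq 1$, Claim \ref{claim:link} shows that the two paths end with the two sides of a bigon. The centre on this bigon lies on both paths, so it is $o$. But then neither diameter joins $m_{30}$ to $m_{13}$, a contradiction.

Now take a geodesic of the tree $W$. Every second vertex on it is a centre. For each centre $o$ in its interior, the geodesic meets $W_o$ only at $o$ and changes sides there. So $W_o$ separates its endpoints, and these walls are distinct. Every edge path in $Z$ with the same endpoints meets all of them. As each vertex lies on boundedly many walls, the claim follows.
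\end{proof}

Lemma \ref{lem:criterion} now proves case (ii), and with it Main Lemma.

\begin{remark*}
Levels $j$ and $j+s$ are joined by a path of angle less than $3$ when $1\leq s\leq 8$ or $s=10$. So for $N\leq 17$ and $N=19$ no two levels form a cut. This is why the set $\mathcal U$ remains.
\end{remark*}

\section{The proof of Lemma \ref{lem:eight}}\label{sec:eight}

In $K=K_8(0,1,3)$ we have $u^8=1$ and
\[x^{-1}=xuxu^3=uxu^3x=u^3x^2u.\]
Define
\[\alpha=u^{-2}xu^3,\qquad \beta=x^{-1}uxu^2x,\qquad \gamma=u^{-2}xu^2x.\]
The relations give
\begin{align*}
\alpha^2&=u^{-2}x^{-1},\qquad \alpha^3=u^{-2}xux^{-1}=\gamma u^3x,\\
\beta^2&=x^{-2}u^2x=uxu^5x,\qquad \beta^3=uxu^{-2}xu^2x,\\
\beta^2&=(xuxu^3)(u^3x^2u)u^2x=xuxu^{-2}xu^{-1}x^{-1},\\
\beta^4&=uxu^5x^{-1}u^2x=ux^3u^3x=ux^2u^{-1}x^{-1}=u^{-2}x^{-1}u^{-2}x^{-1}=\alpha^4.
\end{align*}
Hence
\[\alpha^3\beta^2\alpha^{-2}\beta^3=(u^{-2}xux^{-1})(xuxu^{-2}xu^{-1}x^{-1})(xu^2)(uxu^{-2}xu^2x)=\gamma^3.\]
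Put $J=\gp{\alpha,\beta}$, $z=\alpha^4=\beta^4$ and $h=\gamma^3\in J$. Then $z$ is central in $J$. Any homomorphism $\tau:J\to\R$ has $\tau(\alpha)=\tau(\beta)=\tau(z)/4$ and $\tau(h)=6\tau(\alpha)$. This proves (i).

The link vertices $0^-$ and $(\pm 2)^+$ are at distance at least $3$. So a word in which positive letters $x$ are separated by $u^{\pm2}$ traces a geodesic in the CAT(0) complex $X$. In particular $z^{-1}=(xu^2)^2$ and $\gamma$ have axes through the vertex $v=\gp{u}$. These axes are distinct lines that meet, so they are not parallel. Therefore $A=\gp{z,h}\cong\Z^2$.

Since $X$ has dimension $2$, the Flat Torus Theorem \cite[II.7.1]{BH} shows that $A$ acts by translations on a flat $\Pi$, and that $\Pi$ is the minimal set of every finite index subgroup of $A$. So any element that commensurates $A$ preserves $\Pi$. The stabiliser of $\Pi$ acts faithfully on it, because $K$ acts freely on triangles.

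Suppose that both $\alpha$ and $\beta$ preserve $\Pi$. Then $\alpha^2$ and $\beta^2$ are translations of $\Pi$ with the same square, so they are equal. But the homomorphism $K\to\Z_8$ with $u\mapsto 1$ and $x\mapsto 4$ sends them to $2$ and $6$. So one of $\alpha,\beta$ fails to commensurate $A$, and both commute with $z$.

Suppose that $\gamma$ preserves $\Pi$. As $\gamma^3$ is a non-trivial translation, $\gamma$ is a translation and commutes with $z$. Then $u^3x=\gamma^{-1}\alpha^3$ also commutes with $z$. Conjugating $z^{-1}=\beta^{-4}=x^{-1}(u^{-2}x)^2x$ by this element gives
\[uxu^{-2}xu^{-3}=z^{-1}=xu^2xu^2.\]
These two words trace geodesics from $v$ to $z^{-1}v$ that start along different edges, which is impossible in a CAT(0) space. So $\gamma$, which commutes with $h$, does not commensurate $A$. This proves (ii). \qed

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol. The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves and J.~Manning). \emph{Doc. Math.}, 18:1045--1087, 2013.

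\bibitem{AM} Y.~Antol\'in and A.~Minasyan. Tits alternatives for graph products. \emph{J. Reine Angew. Math.}, 704:55--83, 2015.

\bibitem{Ash} C.~J.~Ashcroft. Link conditions for cubulation. arXiv:2012.09019.

\bibitem{BS} W.~Ballmann and J.~\'Swi\k{a}tkowski. On $L^2$-cohomology and property (T) for automorphism groups of polyhedral cell complexes. \emph{Geom. Funct. Anal.}, 7:615--645, 1997.

\bibitem{BOP} S.~Barr\'e, O.~Oukrid and M.~Pichot. The odd triangle ring puzzle problem. arXiv:2501.13708.

\bibitem{BP} S.~Barr\'e and M.~Pichot. Sidon sequences and nonpositive curvature. arXiv:2309.14524.

\bibitem{BKS} M.~Bestvina, B.~Kleiner and M.~Sageev. Quasiflats in CAT(0) complexes. arXiv:0804.2619.

\bibitem{BW} W.~A.~Bogley and G.~Williams. Coherence, subgroup separability, and metacyclic structures for a class of cyclically presented groups. \emph{J. Algebra}, 480:266--297, 2017.

\bibitem{BC} N.~Brady and J.~Crisp. CAT(0) and CAT($-1$) dimensions of torsion free hyperbolic groups. \emph{Comment. Math. Helv.}, 82:61--85, 2007.

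\bibitem{BH} M.~R.~Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{Br} K.~S.~Brown. \emph{Cohomology of Groups}. Springer, 1982.

\bibitem{CEW} I.~Chinyere, M.~Edjvet and G.~Williams. All hyperbolic cyclically presented groups with positive length three relators. arXiv preprint, 2024.

\bibitem{CW} I.~Chinyere and G.~Williams. Hyperbolicity of $T(6)$ cyclically presented groups. \emph{Groups Geom. Dyn.}, 16:341--361, 2022.

\bibitem{Dun} M.~J.~Dunwoody. Accessibility and groups of cohomological dimension one. \emph{Proc. Lond. Math. Soc. (3)}, 38:193--215, 1979.

\bibitem{EW} M.~Edjvet and G.~Williams. The cyclically presented groups with relators $x_ix_{i+k}x_{i+l}$. \emph{Groups Geom. Dyn.}, 4:759--775, 2010.

\bibitem{GM} D.~Groves and J.~F.~Manning. Hyperbolic groups acting improperly. \emph{Geom. Topol.}, 27, 2023. arXiv:1808.02325.

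\bibitem{HP} M.~F.~Hagen and P.~Przytycki. Cocompactly cubulated graph manifolds. \emph{Israel J. Math.}, 207:377--394, 2015.

\bibitem{HW} F.~Haglund and D.~T.~Wise. Special cube complexes. \emph{Geom. Funct. Anal.}, 17:1551--1620, 2008.

\bibitem{Hr} G.~C.~Hruska. Nonpositively curved 2-complexes with isolated flats. \emph{Geom. Topol.}, 8:205--275, 2004.

\bibitem{HK} G.~C.~Hruska and B.~Kleiner. Hadamard spaces with isolated flats. \emph{Geom. Topol.}, 9:1501--1538, 2005.

\bibitem{HrW} G.~C.~Hruska and D.~T.~Wise. Finiteness properties of cubulated groups. \emph{Compos. Math.}, 150:453--506, 2014.

\bibitem{McW} J.~P.~McCammond and D.~T.~Wise. Fans and ladders in small cancellation theory. \emph{Proc. Lond. Math. Soc. (3)}, 84:599--644, 2002.

\bibitem{MW} E.~Mohamed and G.~Williams. An investigation into the cyclically presented groups with length three positive relators. \emph{Exp. Math.}, 31:537--551, 2022. arXiv:1806.06821.

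\bibitem{NR} G.~Niblo and L.~Reeves. Groups acting on CAT(0) cube complexes. \emph{Geom. Topol.}, 1:1--7, 1997.

\bibitem{OR} E.~Oreg\'on-Reyes. On cubulated relatively hyperbolic groups. \emph{Geom. Topol.}, 27, 2023. arXiv:2003.12702.

\bibitem{Sag} M.~Sageev. Codimension-1 subgroups and splittings of groups. \emph{J. Algebra}, 189:377--389, 1997.

\bibitem{Wise} D.~T.~Wise. Cubulating small cancellation groups. \emph{Geom. Funct. Anal.}, 14:150--214, 2004.

\bibitem{WW} D.~T.~Wise and D.~J.~Woodhouse. A cubical flat torus theorem and the bounded packing property. \emph{Israel J. Math.}, 217:263--281, 2017. arXiv:1510.00365.

\end{thebibliography}
\end{document}
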